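\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\eps{\varepsilon}\def\p{\partial}\def\dif{{\rm d}}\def\e{{\rm e}}
\def\<{\langle}\def\>{\rangle}\def\geq{\geqslant}\def\leq{\leqslant}
\def\mR{{\mathbb R}}\def\mE{{\mathbb E}}\def\mP{{\mathbb P}}\def\mQ{{\mathbb Q}}
\def\cA{{\mathcal A}}\def\cE{{\mathcal E}}\def\cF{{\mathcal F}}\def\cI{{\mathcal I}}
\def\cK{{\mathcal K}}\def\cL{{\mathcal L}}\def\cM{{\mathcal M}}\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}\def\cU{{\mathcal U}}\def\cW{{\mathcal W}}
\def\sB{{\mathscr B}}\def\sD{{\mathscr D}}\def\sH{{\mathscr H}}\def\sJ{{\mathscr J}}
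\def\sL{{\mathscr L}}\def\sR{{\mathscr R}}\def\sV{{\mathscr V}}
\def\sx{{\mathsf x}}\def\sm{{\mathsf m}}\def\sn{{\mathsf n}}\def\sd{{\mathsf d}}
\allowdisplaybreaks

\begin{document}

\title[McKean-Vlasov equations with Hamiltonian fast motion]{Averaging principle and functional limit theorem for slow-fast McKean-Vlasov equations with Hamiltonian fast motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a slow-fast McKean-Vlasov system whose frozen equation is the one-dimensional Vlasov-Poisson equation in a trap, with repulsive or attractive interaction of arbitrary strength. The frozen equation has no dissipation, and its invariant measures are parametrized by a function. Starting near a monotone steady state with algebraic tails, which may be far from thermal equilibrium, we prove that the fast law moves through the steady states according to a non-linear orbit-averaged Fokker-Planck equation. This equation has global smooth solutions, and the slow component and the fast law converge strongly, with an error of the order of the ratio $\eps$ of the time scales. This order is optimal. We then show that the action of the fast motion converges in path space to a McKean-Vlasov diffusion, which is a Freidlin-Wentzell theorem for a self-consistent Hamiltonian. Finally, for a fixed trap, we derive the averaged equation from $N$ interacting particles in every joint limit with $N\eps^4\to\infty$.
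\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq1$, $\kappa\in\mR$ and $\gamma,\sigma\geq0$. This paper concerns the following slow-fast McKean-Vlasov stochastic differential equation (SDE) for $X_t^\eps\in\mR^d$ and $Y_t^\eps=(Q_t^\eps,P_t^\eps)\in\mR^2$:
\begin{equation}\label{sde}
\left\{\begin{aligned}
&\dif X_t^\eps=F(X_t^\eps,\cL_{X_t^\eps},\cL_{Y_t^\eps})\dif t+G(X_t^\eps,\cL_{X_t^\eps},\cL_{Y_t^\eps})\dif W_t^1,\qquad X_0^\eps=\xi,\\
&\dif Q_t^\eps=\frac1\eps P_t^\eps\dif t,\\
&\dif P_t^\eps=-\frac1\eps\Big[k(\cL_{X_t^\eps})Q_t^\eps-\kappa E[\cL_{Y_t^\eps}](Q_t^\eps)\Big]\dif t-\gamma P_t^\eps\dif t+\sqrt{2\sigma}\,\dif W_t^2.
\end{aligned}\right.
\end{equation}
Here $0<\eps\leq1$, $W^1$ and $W^2$ are Brownian motions of dimensions $d$ and $1$, and $\cL$ denotes the law of a random variable. The number $k(\mu)>0$ is the stiffness of a trap, and
$$
E[\nu](q):=\frac12\int_{\mR^2}{\rm sgn}(q-q')\,\nu(\dif q'\dif p')
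$$
is the Coulomb field of $\nu$. The case $\kappa>0$ describes a plasma, and $\kappa<0$ a self-gravitating system. The density $f_t^\eps$ of $Y_t^\eps$ solves the weakly collisional Vlasov-Poisson-Fokker-Planck equation
\begin{equation}\label{vpfp}
\p_tf^\eps+\frac1\eps\{f^\eps,H_t^\eps\}=\p_p(\sigma\p_pf^\eps+\gamma pf^\eps),
\end{equation}
where $H_t^\eps=p^2/2+k(\cL_{X_t^\eps})q^2/2+V[f_t^\eps](q)$ and $V[\nu](q):=-\frac\kappa2\int|q-q'|\,\nu(\dif q'\dif p')$.

\vspace{2mm}
The averaging principle for McKean-Vlasov systems was developed in \cite{RSX,BS,HLLS} for fast motions that do not depend on their own law. Li, Wu and Xie \cite{LWX} and Li and Xie \cite{LX} allowed this dependence by solving a Poisson equation on the Wasserstein space, and \cite{LX} obtained the optimal strong rate and a functional central limit theorem. Aleksian and Ottobre \cite{AO} identified the limit when the fast drift also depends on the position of the slow process. All these results rest on the convergence of the frozen fast dynamics to a unique equilibrium. Delgadino, Gvalani and Pavliotis \cite{DGP} showed that without uniqueness the scale separation limit and the mean field limit need not commute.

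The other classical regime of stochastic averaging is that of a conservative fast motion with weak noise. It goes back to the energy diffusion of Kramers \cite{Kr}, and was made rigorous for a given Hamiltonian by Freidlin and Wentzell \cite{FW} and Freidlin and Weber \cite{FWe}. The same averaging is routinely applied to self-consistent Hamiltonians in physics, where it leads to orbit-averaged Fokker-Planck equations; see \cite{BT}. To our knowledge this step has not been justified. For instance, \cite{DLPS} starts from the Vlasov-Fokker-Planck equation, but takes the small noise limit with the interaction switched off. The weakly collisional results \cite{BZZ,HR} concern the torus, near a Maxwellian or for a large Debye length. The obstacle is the frozen equation, which for (\ref{sde}) is the Vlasov-Poisson equation
\begin{equation}\label{vp}
\p_tf+p\,\p_qf-\big(kq-\kappa E[f]\big)\p_pf=0.
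\end{equation}
It is time-reversible and has an infinite-dimensional family of invariant measures. It must be followed for times of order $1/\eps$, during which the collisions change the solution by an amount of order one.

\vspace{2mm}
We prove the averaging principle in this regime. A monotone steady state $\zeta^{u,k}$ of (\ref{vp}) is determined by $k$ and by the density $u(a)$ of the action, that is, of the area $a$ enclosed by an orbit. We show that $(X_t^\eps,f_t^\eps)$ converges to $(\bar X_t,\bar f_t)$, where
\begin{equation}\label{ave}
\left\{\begin{aligned}
&\dif\bar X_t=F(\bar X_t,\cL_{\bar X_t},\bar f_t)\dif t+G(\bar X_t,\cL_{\bar X_t},\bar f_t)\dif W_t^1,\qquad\bar X_0=\xi,\\
&\p_tu_t=\p_a\big(\sigma D_t\,\p_au_t+\gamma a\,u_t\big),\qquad a\geq0,\\
&\bar k_t=k(\cL_{\bar X_t}),\qquad\bar f_t=\zeta^{u_t,\bar k_t},\qquad D_t=D^{u_t,\bar k_t},
\end{aligned}\right.
\end{equation}
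and $D^{u,k}(a)$ is the product of $a$ and the period of the orbit with action $a$ in the field of $\zeta^{u,k}$. The system (\ref{ave}) is globally well-posed ({\bf Theorem \ref{main0}}), and the convergence is strong with the optimal rate $\eps$ ({\bf Theorem \ref{main1}}). There is no smallness condition on $\kappa$, on the profile or on the time interval.

We next describe the trajectories. The action of $Y_t^\eps$ converges in path space to a McKean-Vlasov diffusion ({\bf Theorem \ref{main2}}). We also derive (\ref{ave}) directly from the system of $N$ particles ({\bf Theorem \ref{main3}}). Propagation of chaos for fixed $\eps$ is known \cite{HS}, but an argument based on Gronwall's inequality needs $N$ to be exponentially large in $1/\eps$. Here $N\gg\eps^{-4}$ is enough. Estimates over times polynomial in $N$ were obtained by Caglioti and Rousset \cite{CR} near a fixed homogeneous steady state.

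\vspace{2mm}
The proofs use no mixing of the frozen equation. We measure the distance to $\bar f_t$ by an energy-Casimir functional, as in the stability theory of Arnold \cite{Ar} and of Holm, Marsden, Ratiu and Weinstein \cite{HMRW}. Such functionals have been used in other singular limits by Han-Kwan and Hauray \cite{HH} and by Gallay and \v Sver\'ak \cite{GS}. With a Casimir adapted to $\bar f_t$, all terms of order $1/\eps$ cancel, but a term linear in $f^\eps-\bar f$ remains. The main observation is that this particular term, including the response of the field, is a derivative along the linearized Vlasov flow. Its corrector solves a Poisson equation along single orbits, which replaces the Poisson equation on the Wasserstein space of \cite{LWX,LX}. For $\kappa<0$, coercivity comes from McCann's displacement convexity \cite{Mc}. For the particle system we use Girsanov's theorem and relative entropy, as is common in the subject (see \cite{La}), but we compare with a system in which one half of the particles generates the field.

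\vspace{2mm}
Section 2 contains the statements. Section 3 constructs the steady states, solves the averaged system and treats the Poisson equation. Strong convergence is proved in Section 4, the functional limit theorem in Section 5, and the particle approximation in Section 6.

\vspace{2mm}
\noindent{\bf Notations.} We write $y=(q,p)$, $\{g,h\}=\p_qg\,\p_ph-\p_pg\,\p_qh$, and
$$
\sL=\sigma\p_p^2-\gamma p\,\p_p,\qquad\sL^*g=\p_p(\sigma\p_pg+\gamma pg),\qquad\|g\|_*=\int_{\mR^2}(1+|y|^2)|g|\,\dif y.
$$
Integrals are taken over the whole domain unless limits are shown, and measures are identified with their densities. The Banach space $S_n^r$ consists of the $g\in C^n([0,\infty))$ with
$$
\|g\|_{r,n}:=\max_{j\leq n}\sup_{a\geq0}(1+a)^{j-r}|g^{(j)}(a)|<\infty,
$$
and $S^r$ is the Fr\'echet space $\bigcap_nS_n^r$. The constants $c,C>0$ do not depend on $\eps$ or $N$ unless this is indicated. We write $g\asymp h$ if $cg\leq h\leq Cg$.

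\section{Statement of main results}

Fix $\ell\geq3$. The admissible profiles are
$$
\cU:=\Big\{u\in S^{-\ell}:\ \int_0^\infty u(a)\dif a=1,\quad\inf_{a\geq0}\,(1+a)^{\ell+1}\big(-u'(a)\big)>0\Big\}.
$$
A {\it steady state} with profile $u\in\cU$ and stiffness $k>0$ is a probability density
$$
\zeta(y)=u\big(A(H(y))\big),\qquad H(y)=\tfrac12p^2+U(q),\qquad A(e)=\big|\{H<e\}\big|,
$$
where $U\in C^2(\mR)$ is even, $U(0)=0$, $0<\inf U''\leq\sup U''<\infty$, and $U'=kq-\kappa E[\zeta]$. It is a stationary solution of (\ref{vp}). By Lemma \ref{static} below there is exactly one, which we call $\zeta^{u,k}$. The period of the orbit $\{H=e\}$ is $\tau(e)=A'(e)$, and we put
$$
\cT:=\tau\circ A^{-1},\qquad D^{u,k}(a):=a\,\cT(a).
$$

We make two assumptions.

\vspace{2mm}
\noindent{\bf (H$^{F,G}$):} there are $F_0,G_0,K\in C_b^\infty$ with $\inf K>0$ such that $k(\mu)=\int K\dif\mu$ and
$$
(F,G)(x,\mu,\nu)=\iint(F_0,G_0)(x,x',y)\,\mu(\dif x')\nu(\dif y).
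$$

\noindent{\bf (H$^{0}$):} $\xi$, $Y_0^\eps$, $W^1$, $W^2$ are independent, and $u_0\in\cU$. With $\bar f_0=\zeta^{u_0,k(\cL_\xi)}$, the density of $Y_0^\eps$ is $f_0^\eps=(1+r^\eps)\bar f_0$, where $r^\eps\in C_b^2(\mR^2)$ and $|r^\eps|\leq1/2$.

\vspace{2mm}
No uniform bound on the derivatives of $r^\eps$ is required. We measure the initial error by
$$
\alpha_\eps^2:=\int(1+|y|^2)\,|r^\eps|^2\bar f_0\,\dif y.
$$

\begin{theorem}\label{main0}
{\rm(Averaged system)}. Assume {\bf (H$^{F,G}$)} and let $u_0\in\cU$. For all $\kappa\in\mR$ and $\gamma,\sigma\geq0$, the system (\ref{ave}) has a unique solution such that $u\in C^\infty([0,\infty);S^{-\ell})$ and $u_t\in\cU$ for all $t\geq0$.
\end{theorem}

\begin{theorem}\label{main1}
{\rm(Strong convergence)}. Assume {\bf (H$^{F,G}$)} and {\bf (H$^0$)}. For every $T>0$ there is a constant $C_T$, independent of $\eps$ and $r^\eps$, such that
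$$
\mE\sup_{t\leq T}|X_t^\eps-\bar X_t|^2+\sup_{t\leq T}\|f_t^\eps-\bar f_t\|_*^2\leq C_T\big(\eps^2+\alpha_\eps^2\big).
$$
\end{theorem}

\begin{remark}\rm
The rate is optimal. Since $\bar f_t$ is even in $p$, for $\phi\in C_c^\infty(\mR)$ we have
$$
\int\phi(q)(f_t^\eps-f_0^\eps)\dif y=\frac1\eps\int_0^t\!\!\int\phi'(q)\,p\,(f_s^\eps-\bar f_s)\dif y\,\dif s.
$$
Hence $\sup_{t\leq T}\|f_t^\eps-\bar f_t\|_*\geq c\,\eps$ whenever the spatial density of $\bar f_t$ is not constant on $[0,T]$.
\end{remark}

The fast equation has a slow variable of its own, namely the action in the instantaneous field,
$$
I_t^\eps:=\big|\{y\in\mR^2:H_t^\eps(y)<H_t^\eps(Y_t^\eps)\}\big|.
$$
Its limit solves the following SDE on $[0,\infty)$, driven by a Brownian motion $\tilde W$:
\begin{equation}\label{lim}
\dif\bar I_t=\big(\sigma D_t'(\bar I_t)-\gamma\bar I_t\big)\dif t+\sqrt{2\sigma D_t(\bar I_t)}\,\dif\tilde W_t,\qquad\cL_{\bar I_0}=u_0.
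\end{equation}

\begin{theorem}\label{main2}
{\rm(Functional limit theorem)}. Assume {\bf (H$^{F,G}$)}, {\bf (H$^0$)} and $\alpha_\eps=O(\eps)$. Then $I^\eps$ converges in law in $C([0,T])$ to the unique solution of (\ref{lim}), for every $T>0$. Moreover $\cL_{\bar I_t}=u_t$, so that (\ref{lim}) is a McKean-Vlasov equation with $D_t=D^{\cL_{\bar I_t},\bar k_t}$.
\end{theorem}

For the last result we take a fixed trap, $K\equiv k$. Let $Y^i=(Q^i,P^i)$, $1\leq i\leq N$, start independently with density $f_0^\eps$, and solve
\begin{equation}\label{part}
\dif Q_t^i=\frac1\eps P_t^i\dif t,\qquad\dif P_t^i=-\frac1\eps\big[kQ_t^i-\kappa E[\mu_t^N](Q_t^i)\big]\dif t-\gamma P_t^i\dif t+\sqrt{2\sigma}\,\dif B_t^i.
\end{equation}
Here $\mu_t^N=\frac1N\sum_i\delta_{Y_t^i}$, ${\rm sgn}(0)=0$, and the $B^i$ are independent Brownian motions. For $\sigma>0$ this system is well-posed in law, by Girsanov's theorem.

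\begin{theorem}\label{main3}
{\rm(Particle approximation)}. Assume {\bf (H$^0$)}, $K\equiv k$ and $\sigma>0$. For all $T>0$, $N\geq2$ and measurable $\phi:\mR^2\to[-1,1]$,
$$
\sup_{t\leq T}\mE\Big|\frac1N\sum_{i=1}^N\phi(Y_t^i)-\int\phi\,\bar f_t\,\dif y\Big|^2\leq C_T\Big(\eps^2+\alpha_\eps^2+\frac1{N\eps^4}\Big).
$$
\end{theorem}

\begin{example}\rm
(i) If $\kappa=0$, then $D_t(a)=2\pi a/\sqrt{\bar k_t}$, and (\ref{lim}) is Kramers' diffusion for a harmonic oscillator. For $\kappa\ne0$, the coefficient $D_t(a)$ depends on the whole profile $u_t$.

(ii) If $\sigma=\gamma=0$, then (\ref{vpfp}) is the collisionless Vlasov-Poisson equation in a slowly varying trap, and $u_t=u_0$. Under the assumptions of Theorem \ref{main2},
$$
\sup_{t\leq T}\|f_t^\eps-\zeta^{u_0,\bar k_t}\|_*\leq C_T\,\eps,\qquad\sup_{t\leq T}|I_t^\eps-I_0^\eps|\to0\quad\text{in probability}.
$$
This is an adiabatic theorem for the non-linear Vlasov-Poisson equation.
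\end{example}

\begin{remark}\rm
The results are restricted to one space dimension and to monotone profiles with algebraic tails, such as $u_0(a)=(\ell-1)(1+a)^{-\ell}$. Monotonicity provides the stability of the steady states, and it is propagated by (\ref{ave}). We do not treat Gaussian tails. In contrast with \cite{LX}, the slow drift depends on the fast motion only through its law. We do not claim that the exponent $4$ in Theorem \ref{main3} is optimal.
\end{remark}

\section{Averaged equation, Poisson equation and auxiliary estimates}

\subsection{Steady states}

We describe the potential by the function $\omega$ defined by $U'^2=2U\omega(U)$. Conversely, a bounded continuous $\omega$ on $[0,\infty)$ with $\inf\omega>0$ determines $U$ through
$$
\sm(\sx):=\omega(\sx^2/2)^{-1/2},\qquad q=\int_0^\sx\sm,\qquad U(q)=\sx^2/2.
$$
In the variables $z=(\sx,p)$ we have $H=|z|^2/2$ and $\dif y=\sm(\sx)\dif z$. Therefore
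\begin{equation}\label{tau}
\tau(e)=\int_0^{2\pi}\omega(e\cos^2\vartheta)^{-1/2}\dif\vartheta,\qquad A(e)=\int_0^e\tau.
\end{equation}
For $u\in\cU$ set
$$
v=-u',\qquad\varphi=u\circ A,\qquad w=-\varphi',\qquad R(s)=\int_\mR\varphi(s+p^2/2)\dif p.
$$
The spatial density of $\varphi(H)$ is $R(U)$. Since $U''=(s\omega)'(U)$, the steady state equation $U''=k-\kappa R(U)$ is equivalent to
\begin{equation}\label{fix}
\omega=\cF(\omega),\qquad\cF(\omega)(s):=k-\kappa\int_0^1R(\lambda s)\dif\lambda.
\end{equation}
Solutions of (\ref{fix}) are always understood to be bounded and continuous, with $\inf\omega>0$. As $R$ decreases, $\omega$ is then monotone, and both $\omega$ and $U''$ lie between $k$ and $\omega_0:=\omega(0)$. So the solutions of (\ref{fix}) correspond exactly to the steady states. They also satisfy
\begin{equation}\label{third}
U'''=\kappa\,\sn\,U',\qquad\sn(q):=\int_\mR w(H)\dif p>0.
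\end{equation}
We write $\<g\>$ for the time average of $g$ over an orbit of $H$, viewed as a function of the energy or of $y$. By the coarea formula, $\int g\,h(H)\dif y=\int\<g\>h\,\tau\,\dif e$. If $U$ depends on a parameter and a dot denotes the derivative with respect to it, then
\begin{equation}\label{dotA}
\dot A=-\tau\<\dot U\>.
\end{equation}

The first lemma shows that the bottom of the well cannot become flat, even under strong repulsion.

\begin{lemma}\label{ell}
Every solution of (\ref{fix}) satisfies $c_0\leq\omega\leq1/c_0$. The constant $c_0>0$ depends only on upper bounds for $k$, $1/k$, $|\kappa|$, $u(0)$ and, if $\kappa>0$, for
$$
Z(u):=\sup_{a>0}\frac1{a^2}\int_0^aa'v(a')\dif a'.
$$
\end{lemma}

\begin{proof}
Let $\kappa\leq0$. Then $k\leq\omega\leq\omega_0$, so $A(p^2/2)\geq\pi p^2\omega_0^{-1/2}$ and
\begin{equation}\label{R0}
R(0)\leq\omega_0^{1/4}\int_0^\infty u(a)a^{-1/2}\dif a\leq\omega_0^{1/4}\big(2u(0)+1\big).
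\end{equation}
Together with $\omega_0=k+|\kappa|R(0)$, this bounds $\omega_0$.

Let $\kappa>0$. Now $\omega_0\leq\omega\leq k$ and $\tau$ is non-increasing, so $e\tau(e)\leq A(e)$. If $U(q_e)=e$ with $q_e>0$, then $A(e)\leq4q_e\sqrt{2e}$, and hence $A\tau\leq32q_e^2$. From $U'\geq kq-\kappa/2$ for $q\geq0$, and $\tau\geq2\pi/\sqrt k$, we get $q_e^2\leq C(1+e)\leq C(1+A)$. Since also $\tau\leq2\pi/\sqrt{\omega_0}$,
$$
\cT(a)\leq C+\frac C{a+\sqrt{\omega_0}}.
$$
A dyadic decomposition gives $\int_0^av\leq4Z(u)a$, and $\int_0^\infty v=u(0)$. With $\Lambda:=\log(1+1/\omega_0)$, an integration by parts on $[0,1]$ yields
$$
\int_\mR\sn\,\dif q=\int_0^\infty\cT v\,\dif a\leq C(1+\Lambda).
$$
On $q\geq0$ consider $\psi=U''/(\omega_0+U')>0$. Then $\psi(0)=1$, and $\psi'\leq\kappa\sn-\psi^2$ by (\ref{third}). Thus $\int_0^\infty\psi^2\leq C(1+\Lambda)$. For $L=(1+\kappa/2)/k$ we have $U'(L)\geq1$, so
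$$
\Lambda\leq\log\big(1+U'(L)/\omega_0\big)=\int_0^L\psi\leq C\sqrt{1+\Lambda}.
$$
This bounds $\Lambda$.
\end{proof}

\begin{lemma}\label{reg}
Let $\omega$ solve (\ref{fix}) and let $D(a)=a\cT(a)$. The following hold with constants depending only on $c_0$, $k$, $|\kappa|$ and $u(0)$.

(i) $D\asymp a$, $|D'|\leq C$ and $|D'(a)-D'(0)|\leq C\sqrt a$.

(ii) $|D''|\leq C(1+\|v\|_{L^3})$.

(iii) For $n\geq1$, $\|\omega-k\|_{-1,n}+\|D'\|_{0,n}\leq C_n(1+\|u\|_{-\ell,n})$, where $C_n$ also depends on $\|u\|_{-\ell,n-1}$.
\end{lemma}

\begin{proof}
Besides (\ref{tau}) and (\ref{fix}) we have
\begin{gather*}
s\omega'=k-\kappa R-\omega,\qquad e\tau'(e)=-\frac12\int_0^{2\pi}(\omega^{-3/2}s\omega')(e\cos^2\vartheta)\dif\vartheta,\\
\frac{A(e)}e=\int_0^1\tau(\lambda e)\dif\lambda,\qquad D'\circ A=\tau+\frac A{e\tau}\,e\tau'.
\end{gather*}
So $D'\circ A$ is obtained from $R$ by taking smooth functions of bounded quantities, and averages of dilations $g\mapsto g(\lambda\,\cdot)$ with $0\leq\lambda\leq1$. These dilations do not increase the Lipschitz constant, the H\"older constant at $0$, or the norms $\|\cdot\|_{0,n}$. Moreover $A'\asymp1$. It therefore suffices to estimate $R$.

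As in (\ref{R0}), $R\leq C$. From $R(s)=\sqrt2\int_s^\infty\varphi(e)(e-s)^{-1/2}\dif e$ we get $0\leq R(0)-R(s)\leq2\sqrt{2s}\,u(0)$, which proves (i). By H\"older's inequality,
$$
|R'(s)|=\sqrt2\int_s^\infty w(e)(e-s)^{-1/2}\dif e\leq C\big(\|w\|_{L^3}+\|w\|_{L^1}\big)\leq C\big(\|v\|_{L^3}+u(0)\big),
$$
which proves (ii).

We prove (iii) by induction. We have $\|R\|_{1/2-\ell,n}\leq C\|\varphi\|_{-\ell,n}\leq C\|u\|_{-\ell,n}$, where the last constant depends only on $c_0$ and $\|\tau\|_{0,n-1}$. Since $\ell>3/2$, the average in (\ref{fix}) maps $S_n^{1/2-\ell}$ into $S_n^{-1}$. Finally, the $n$-th derivative of a composition is affine in the derivatives of order $n$, with coefficients controlled by those of lower order.
\end{proof}

\begin{lemma}\label{static}
For every $u\in\cU$ and $k>0$, equation (\ref{fix}) has exactly one solution. If $r\geq0$ and $t\mapsto(u_t,k_t)\in\cU\times(0,\infty)$ is $C^r$ in $S^{-\ell}\times\mR$, then $t\mapsto\omega_t-k_t$ is $C^r$ in $S^{-1}$.
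\end{lemma}

\begin{proof}
Let $\cO_n=\{\omega\in S_n^0:\inf\omega>0\}$. The map $\omega\mapsto A$ is smooth from $\cO_n$ to $S_{n+1}^1$, and $A\asymp e$. It follows that $(\omega,u,\kappa)\mapsto\cF(\omega)-k$ is $C^{r+1}$ from $\cO_n\times S_{n+r+3}^{-\ell}\times\mR$ to $S_{n+1}^{-1}$. The last space embeds compactly in $S_n^0$. Hence ${\rm Id}-\p_\omega\cF$ is Fredholm of index zero on $S_n^0$.

We show that it is injective at every solution. An element $\dot\omega$ of its kernel belongs to $S^{-1}$, by iteration. Let dots denote derivatives along $\omega+\lambda\dot\omega$ at $\lambda=0$. Then $\dot U$ is even and $|\dot U|\leq Cq^2$. By (\ref{dotA}), the derivative of $\varphi(H)$ is $\dot\zeta=-w(H)(\dot U-\<\dot U\>)$. For every smooth $\omega$ we have
$$
U''-k+\kappa R(U)=\big(s(\omega-\cF(\omega))\big)'(U),
$$
and differentiation gives $\dot U''=-\kappa\int\dot\zeta\,\dif p$. Since $\dot\zeta$ is even and has integral zero, $\dot U'=O(|q|^{2-2\ell})$ at infinity. So $\dot U$ is bounded, and
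$$
\int\dot U'^2\dif q=\kappa\int\dot U\dot\zeta\,\dif y=-\kappa\int w(H)\big(\dot U-\<\dot U\>\big)^2\dif y.
$$
If $\kappa\geq0$, this gives $\dot U=0$. If $\kappa<0$, the right-hand side is at most $|\kappa|\int\sn\dot U^2\dif q$. An integration by parts using (\ref{third}) then gives
$$
\int_0^\infty\Big(\dot U'-\frac{U''}{U'}\dot U\Big)^2\dif q=\int_0^\infty\big(\dot U'^2-|\kappa|\sn\dot U^2\big)\dif q\leq0.
$$
Thus $\dot U$ is a multiple of $U'$ on $(0,\infty)$, and being bounded it vanishes. In both cases $\dot\omega=0$.

Now let the coupling vary between $0$ and $\kappa$. By Lemmas \ref{ell} and \ref{reg}, the solutions form a compact subset of $\cO_n$. By the implicit function theorem their number is locally constant, and at coupling $0$ it is one. The same theorem gives $C^r$ dependence in each $S_n^0$, and then (\ref{fix}) gives it in $S^{-1}$.
\end{proof}

\subsection{Solution of the averaged system}

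We use the maximum principle for operators $\cM=\sigma D\p_a^2+b\,\p_a+b_0$ on $[0,\infty)$ with
$$
0\leq D\leq Ca,\qquad|b|\leq C(1+a),\qquad b|_{a=0}\geq0,\qquad|b_0|\leq C.
$$
Bounded smooth sub- and supersolutions of $\p_t-\cM$ can be compared, without any boundary condition. To see this, penalize by a small multiple of $\e^{C't}(1+a)$, and note that the derivative is non-positive at a maximum located at $a=0$. Since $|\cM(1+a)^{-r}|\leq C(1+a)^{-r}$, the functions $\e^{\pm Ct}(1+a)^{-r}$ serve as barriers.

\begin{proof}[Proof of Theorem \ref{main0}: existence]
Fix $T>0$ and a partition of $[0,T]$. On each interval of the partition, we solve the first two equations of (\ref{ave}) with $D_t$ and $\bar f_t$ frozen at the left endpoint. With $a=\pi|z|^2$, the equation for $u$ is the radial form of
$$
\p_tu=\frac\sigma{4\pi}\nabla\cdot(\cT\nabla u)+\frac\gamma2\nabla\cdot(zu),\qquad z\in\mR^2.
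$$
By the Feynman-Kac formula it has a smooth solution with bounded derivatives, which is then also a smooth function of $a$ with bounded derivatives. These derivatives satisfy
\begin{align}\label{der}
\p_tu^{(n)}={}&\sigma Du^{(n+2)}+\big((n+1)\sigma D'+\gamma a\big)u^{(n+1)}+(n+1)\gamma u^{(n)}\nonumber\\
&+\sigma\sum_{j=2}^{n+1}\binom{n+1}jD^{(j)}u^{(n+2-j)}.
\end{align}
For $n=1$ this is a homogeneous equation for $v$. By the maximum principle and conservation of mass, $u_t\in\cU$, so the scheme can be continued. The function $\bar k_t$ is bounded above and below, and it is uniformly Lipschitz by It\^o's formula. We now prove bounds that do not depend on the partition.

{\it Step 1: ellipticity.} At $a=0$ we have $\p_tu\leq\gamma u$, so $u_t(0)\leq\e^{\gamma t}u_0(0)$. If $\kappa>0$, set
$$
\mathsf z(a):=\frac1{a^2}\int_0^aa'v(a')\dif a'=\frac1{a^2}\Big(\int_0^au-au\Big).
$$
Then $v=2\mathsf z+a\mathsf z'$ and $\p_t\mathsf z=\sigma(\cT v)'+\gamma v$. Since $\cT'\leq0$ and $v\geq0$,
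$$
\p_t\mathsf z\leq\sigma D\mathsf z''+(3\sigma\cT+\gamma a)\mathsf z'+2\gamma\mathsf z.
$$
Hence $Z(u_t)\leq\e^{2\gamma t}Z(u_0)$. For either sign of $\kappa$, Lemma \ref{ell} and Lemma \ref{reg}(i) now hold with uniform constants.

{\it Step 2: a bound on $D''$.} From $\p_tv=\sigma(Dv)''+\gamma(av'+2v)$ we obtain
$$
\frac13\frac\dif{\dif t}\int v^3=-\frac\sigma3D'(0)v(0)^3-2\sigma\int Dv\,v'^2-2\sigma\int\big(D'-D'(0)\big)v^2v'+\frac{5\gamma}3\int v^3.
$$
Since $|D'-D'(0)|\leq C\sqrt D$, the right-hand side is at most $C\int v^3$. So $\|v_t\|_{L^3}\leq C$, and $|D''|\leq C$ by Lemma \ref{reg}(ii).

{\it Step 3: weighted bounds.} The maximum principle for (\ref{der}) with $n=0,1$ now gives
$$
u_t\leq C(1+a)^{-\ell},\qquad v_t\asymp(1+a)^{-\ell-1}.
$$
Let $n\geq2$ and suppose that $\|u_t\|_{-\ell,n-1}\leq C$. By Lemma \ref{reg}(iii), the sum in (\ref{der}) is bounded by $C(1+\sup_{s\leq t}\|u_s\|_{-\ell,n})(1+a)^{-\ell-n}$. The maximum principle and Gronwall's inequality give $\|u_t\|_{-\ell,n}\leq C$.

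{\it Step 4: passage to the limit.} By the equation, the approximations are uniformly Lipschitz in $t$ in every $S_n^{-\ell}$. As the mesh tends to zero, a subsequence of $(u,\bar k)$ converges locally uniformly, with all $a$-derivatives. The limit obeys the same bounds, and $u_t\in\cU$. For each $t$ the functions $\omega$ are precompact in $S^0$, and every limit point solves (\ref{fix}). By uniqueness, $D_t$ converges locally with all derivatives, and $\bar f_t$ converges in $L^1$. So the slow processes converge in $L^2(\Omega)$, and the limit solves (\ref{ave}).

The pair $(u,\bar k)$ is Lipschitz in $S^{-\ell}\times\mR$. If it is $C^r$, then by Lemma \ref{static} the functions $D_t$ and $\bar f_t$ are $C^r$ in $S^1$ and $L^1$. Then $u$ is $C^{r+1}$ by its equation. So is $\bar k$, by repeated use of It\^o's formula and {\bf (H$^{F,G}$)}. Thus both are smooth in $t$.
\end{proof}

Uniqueness is proved at the end of Section 4. Until then we fix $T$ and any solution in the class of Theorem \ref{main0} on $[0,T]$. We write $U_t$, $\bar H_t$, $A_t$, $\varphi_t$, $w_t$ for the corresponding objects, and put $\cA_t=A_t(\bar H_t)$ and $\beta_t=-w_t'/w_t$. By Lemma \ref{static},
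\begin{equation}\label{bounds}
\begin{gathered}
\bar H\asymp|y|^2,\qquad|\p_t^i\p_q^jU|\leq C(1+|q|)^{2-j}\quad(i,j\leq2),\qquad w\asymp(1+e)^{-\ell-1},\\
\varphi\in C^\infty([0,T];S^{-\ell}),\qquad\beta\in C^\infty([0,T];S^{-1}).
\end{gathered}
\end{equation}

\subsection{The Poisson equation along the orbits}

The residual of $\bar f$ in (\ref{vpfp}) is $\sR:=\sL^*\bar f-\p_t\bar f$. Since $\p_p\bar f=-pw(\bar H)$, a direct computation gives
\begin{equation}\label{res}
\frac\sR{w(\bar H)}=\Gamma_1(\bar H,p)-\sigma+\p_tU,\qquad\Gamma_1(e,p):=\big(\sigma\beta(e)-\gamma\big)p^2+\frac{\gamma\varphi-\p_t\varphi}w(e).
\end{equation}
Let $\bar\sL_t\phi=\sigma(D_t\phi')'-\gamma a\phi'$ be the generator of (\ref{lim}).

\begin{lemma}\label{avg}
We have $\<\sR\>=0$, and $\<(\p_t+\sL)\phi(\cA)\>=(\bar\sL_t\phi)(\cA)$ for smooth $\phi$.
\end{lemma}

\begin{proof}
By (\ref{dotA}), $\<\p_t\cA\>=0$. The divergence theorem gives $\int_{\{\cA<a\}}\p_p(p\,h(\cA))\dif y=ah(a)$ for smooth $h$, so that $\<\p_p(p\,h(\cA))\>=(ah)'(\cA)$. As $\p_p\cA=p\cT(\cA)$, we obtain
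$$
\<\p_p^2\phi(\cA)\>=(D\phi')'(\cA),\qquad\<p\,\p_p\phi(\cA)\>=\cA\,\phi'(\cA).
$$
This proves the second claim. Taking $\phi=u_t$ in these identities and using (\ref{ave}) proves the first.
\end{proof}

Let $\cK$ be the class of smooth functions $g$ on $[0,T]\times\mR^2$ with
$$
|g|+|\p_tg|\leq C(1+|y|^2),\qquad|\nabla g|+|\nabla^2g|\leq C(1+|y|).
$$
By (\ref{bounds}) and (\ref{res}), $\sR/w(\bar H)\in\cK$.

\begin{lemma}\label{poi}
If $g\in\cK$ and $\<g\>=0$, there is $\chi\in\cK$ with $\{\chi,\bar H\}=g$. If $g$ has compact support, so does $\chi$.
\end{lemma}

\begin{proof}
Since $\omega-\bar k\in C^\infty([0,T];S^{-1})$, the functions $\sm$, $1/\sm$ and $\p_t\sm$ are bounded, and $|\sm'|+|\sm''|\leq C(1+|\sx|)^{-3}$. In particular the change of variables from $y$ to $z=(\sx,p)$ preserves $\cK$. In the new variables, $\{\chi,\bar H\}=\sm^{-1}(p\,\p_\sx-\sx\,\p_p)\chi$. Let $O_\vartheta$ be the group of rotations generated by $p\,\p_\sx-\sx\,\p_p$. The condition $\<g\>=0$ says that $\sm g$ has mean zero on each circle around the origin. Hence
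$$
\chi(z):=\frac1{2\pi}\int_0^{2\pi}\vartheta\,(\sm g)(O_\vartheta z)\,\dif\vartheta
$$
is a solution. It belongs to $\cK$ because $\int_0^{2\pi}(|\sm'|+|\sm''|)(|z|\cos\vartheta)\dif\vartheta\leq C/(1+|z|)$.
\end{proof}

The last lemma justifies the computations below. Its constants may depend on $\eps$.

\begin{lemma}\label{lin}
Let $b(t,q)$ be continuous with $|b|\leq C_1(1+|q|)$, and let $\p_qb$ and $\p_q^2b$ be bounded and continuous. Let $g_0\in C^2$ with $|\nabla^jg_0|\leq C(1+|y|)^{-2\ell}$ for $j\leq2$. Then
\begin{equation}\label{linear}
\p_tg+\frac1\eps\big(p\,\p_qg-b\,\p_pg\big)=\sL^*g
\end{equation}
has a classical solution on $[0,T]$ with bounds of the same form, and $\|g_t\|_\infty\leq\e^{\gamma t}\|g_0\|_\infty$. The bound for $j=0$ depends on $b$ only through $C_1$. A lower bound $g_0\geq c(1+|y|)^{-2\ell}$ is also propagated.
\end{lemma}

\begin{proof}
The Feynman-Kac formula reads $g_t(y)=\e^{\gamma t}\mE g_0(\Xi_t(y))$, where $\Xi_t(y)$ is the endpoint of the backward characteristic. This characteristic has a drift of linear growth and an additive noise $\sqrt{2\sigma}\,W$. By Gronwall's inequality, the ratio $(1+|\Xi_t(y)|)/(1+|y|)$ and its inverse are at most $C(1+\sup_{s\leq T}|W_s|)$. The first two derivatives of $\Xi_t$ are bounded by constants. The claims follow.
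\end{proof}

The formula in this proof also holds for Lipschitz $b$. Since $|E[\nu]|\leq1/2$, it bounds the spatial density of $f^\eps$ a priori, which makes the force in (\ref{sde}) Lipschitz. The usual fixed point argument in the distance $\cW_1$ then gives a unique solution of (\ref{sde}). Differentiating the formula once shows that the spatial density is $C_b^1$ in $q$, so Lemma \ref{lin} applies to $f^\eps$. As $\ell\geq3$, the integrations by parts below produce no terms at infinity.

\section{Strong convergence in the averaging principle}

\subsection{The energy-Casimir functional}

Extend $w_t$ to a positive smooth function on $[0,T]\times\mR$ that equals $1$ for $e\leq-1$. Then $\varphi_t(e)=\int_e^\infty w_t$ is a decreasing bijection from $\mR$ onto $(0,\infty)$. We extend $\beta$ and $\Gamma_1$ by their formulas. By (\ref{bounds}), $w$ and $\beta$ are bounded, and
\begin{equation}\label{gam}
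|\p_e\Gamma_1(e,p)|\leq C+Cp^2(1+|e|)^{-2},\qquad e\in\mR.
\end{equation}
The Casimir adapted to $\bar f_t$ is defined by
$$
\Psi_t(s):=-\int_0^s\varphi_t^{-1},\qquad\text{so that}\qquad\Psi'(\bar f)=-\bar H,\qquad\Psi''=\frac1{w\circ\varphi^{-1}}.
$$
For a positive density $f$, put $\delta f=f-\bar f$ and $h=\varphi^{-1}(f)$, and let $J=J(y)$ be the interval with endpoints $h(y)$ and $\bar H(y)$. Define
$$
B:=\Psi(f)-\Psi(\bar f)+\bar H\,\delta f=\int_J|f-\varphi(e)|\,\dif e,\qquad\sB:=\int B\,\dif y.
$$
For $k>0$ the energy is
$$
\cE(k,f):=\frac12\int\big(p^2+kq^2+V[f]\big)f\,\dif y.
$$
Since $\int V[\delta f]\,\delta f\,\dif y=\kappa\|E[\delta f]\|_2^2$, we have
\begin{equation}\label{H0}
\sH_0:=\cE(\bar k,f)-\cE(\bar k,\bar f)+\int\big[\Psi(f)-\Psi(\bar f)\big]\dif y=\sB+\frac\kappa2\|E[\delta f]\|_2^2.
\end{equation}

\begin{lemma}\label{coer}
Let $f$ be a continuous probability density, bounded above and below by multiples of $(1+|y|)^{-2\ell}$, with $\|f\|_*+\|f\|_\infty\leq C_1$. With constants that depend on $f$ only through $C_1$:

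(i) $\|\delta f\|_*^2+\int(1+|y|^2)|\delta f|^2\dif y\leq C\sB$;

(ii) $\sH_0\asymp\sB$;

(iii) $\int_J|f-\varphi(e)|\,|\p_e\Gamma_1(e,p)|\,\dif e\leq CB$.
\end{lemma}

\begin{proof}
(i) For $\theta\in\mR$, the expression $\theta\,\delta f-B$ is largest when $f=\varphi(\bar H-\theta)$. So it is at most $\theta(\varphi(\bar H-\theta)-\varphi(\bar H))$. Taking $\theta=\pm\lambda(1+\bar H)$ with $0\leq\lambda\leq1/2$ and using (\ref{bounds}), we get
$$
\lambda(1+\bar H)|\delta f|\leq B+C\lambda^2(1+\bar H)^{1-\ell}.
$$
The last weight is bounded and integrable. Choose $\lambda=c\|\delta f\|_*$ for the first estimate and $\lambda=c|\delta f(y)|$ for the second, with $c$ small, and integrate.

(ii) Write $E=E[\delta f]$, and let $\rho,\bar\rho$ be the spatial densities of $f,\bar f$. We have $\|E\|_2^2\leq\|E\|_\infty\|E\|_1$, and both factors are at most $C\|\delta f\|_*$. By (i), this proves the upper bound. The lower bound is clear for $\kappa\geq0$.

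For $\kappa<0$, let $M$ be the increasing map that pushes $\bar\rho$ to $\rho$. It is a $C^1$ diffeomorphism of at most linear growth. For all $s>0$ and $e\in\mR$ we have $\Psi(s)+es\geq-\int_e^\infty\varphi$, with equality at $s=\varphi(e)$. Apply this with $s=f(y)$ and $e=p^2/2+U(M^{-1}(q))$. With $\Pi(s):=\int_s^\infty R$, we obtain
$$
\int\Big[\Psi(f)+\frac{p^2}2f\Big]\dif y\geq-\int U\bar\rho\,\dif q-\int\Pi(U)M'\dif q,
$$
and equality holds for $f=\bar f$, $M(q)=q$. Since $\p_q\Pi(U)=-U'\bar\rho$, it follows that
$$
\int\Big[\Psi(f)-\Psi(\bar f)+\frac{p^2}2\delta f\Big]\dif y\geq-\int(M-q)\,U'\bar\rho\,\dif q.
$$
Since $M$ is increasing, the potential energy of $f$ equals $\int(\bar kM^2/2-\kappa E[\bar f]M)\bar\rho\,\dif q$. It exceeds that of $\bar f$ by $\int[(M-q)U'+\bar k(M-q)^2/2]\bar\rho\,\dif q$. Adding the two contributions gives
$$
\sH_0\geq\frac{\bar k}2\int(M-q)^2\bar\rho\,\dif q\geq\frac{\bar k}2\cW_1(\rho,\bar\rho)^2=\frac{\bar k}2\|E\|_1^2.
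$$
Hence $\sB=\sH_0+\frac{|\kappa|}2\|E\|_2^2\leq\sH_0+C\sqrt{\sB\sH_0}$, and so $\sB\leq C\sH_0$.

(iii) We use (\ref{gam}) and $p^2\leq2\bar H$. For $e\geq\bar H/2$ we have $|\p_e\Gamma_1|\leq C$. If $J$ contains points $e<\bar H/2$, then at these points
$$
\bar H\,|f-\varphi(e)|\leq\bar H\big(f-\varphi(\bar H/2)\big)\leq2\int_{\bar H/2}^{\bar H}(f-\varphi)\leq2B.
$$
It remains to note that $(1+|e|)^{-2}$ is integrable on $\mR$.
\end{proof}

\subsection{Strong fluctuation estimate}

We allow an error $\eta$ in the force, which will be needed for the particle system. Define the dissipation
$$
\sD:=\int\frac{|\p_pf+pw(h)|^2}{w(h)}\,\dif y.
$$

\begin{proposition}\label{stab}
Let $f$ be a solution of (\ref{linear}) as in Lemma \ref{lin}, with initial value $f_0^\eps$ and force
$$
b=k_tq-\kappa E[f_t]+\eta_t(q),\qquad k_t=k(\cL_{X_t}).
$$
Here $X$ solves the first equation of (\ref{sde}) with $f_t$ in place of $\cL_{Y_t^\eps}$. Suppose that $\varrho^2:=\eps^{-2}\int_0^T\|\eta_t\|_\infty^2\dif t\leq1$. Then
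$$
\sup_{t\leq T}\big(\sB_t+\|f_t-\bar f_t\|_*^2+\mE|X_t-\bar X_t|^2\big)+\sigma\int_0^T\sD_t\,\dif t\leq C_T\big(\eps^2+\alpha_\eps^2+\varrho^2\big).
$$
\end{proposition}

\begin{proof}
All integrals in this proof are with respect to $\dif y$, and dots denote time derivatives. Put
$$
\delta k=k_t-\bar k_t,\qquad\delta U=\delta k\,q^2/2+V[\delta f],\qquad\Delta^2=\mE|X_t-\bar X_t|^2.
$$
By It\^o's formula and {\bf (H$^{F,G}$)}, $|\dot k_t|\leq C$ and
\begin{equation}\label{slow}
|\delta k|\leq C\Delta,\qquad|\delta\dot k|\leq C(\Delta+\|\delta f\|_*),\qquad\frac\dif{\dif t}\Delta^2\leq C(\Delta^2+\|\delta f\|_*^2).
\end{equation}

{\it Step 1: moments.} The Hamiltonian part of the equation conserves the energy, so
\begin{equation}\label{en}
\frac\dif{\dif t}\cE(k_t,f)=\dot k_t\int\frac{q^2}2f+\sigma-\gamma\int p^2f-\frac1\eps\int\eta\,pf.
\end{equation}
For large $C$ we have $\cE(k_t,f)+C\asymp\|f\|_*$. The last term in (\ref{en}) is at most $\|f\|_*+\eps^{-2}\|\eta\|_\infty^2$. By Gronwall's inequality, $\|f_t\|_*\leq C$. Also $\|f_t\|_\infty\leq C$, so Lemma \ref{coer} applies with uniform constants.

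{\it Step 2: the modulated functional.} Let
$$
\sH:=\cE(k_t,f)-\cE(k_t,\bar f)+\int\big[\Psi_t(f)-\Psi_t(\bar f)\big]=\sH_0+\delta k\int\frac{q^2}2\delta f.
$$
The transport terms do not change $\int\Psi(f)$. Integrating by parts and using $\int p\,\p_pf=-1$,
\begin{align*}
\int\Psi'(f)\sL^*f&=-\sigma\int\frac{|\p_pf|^2}{w(h)}+\gamma\int\big[f\Psi'(f)-\Psi(f)\big],\\
\int\frac{|\p_pf|^2}{w(h)}&=\sD+2-\int p^2w(h).
\end{align*}
Together with (\ref{en}), this gives
\begin{equation}\label{id}
\frac\dif{\dif t}\Big[\cE(k_t,f)+\int\Psi_t(f)\Big]=\dot k_t\int\frac{q^2}2f-\sigma-\sigma\sD+\int\Gamma(f,p)-\frac1\eps\int\eta\,pf,
\end{equation}
where
$$
\Gamma(s,p):=p^2\big(\sigma w(\varphi^{-1}(s))-\gamma s\big)+\gamma\big(s\Psi'(s)-\Psi(s)\big)+\p_t\Psi(s).
$$
We have $\p_t\bar f=\sL^*\bar f-\sR$, $\int\sR=0$ and $\bar H+\Psi'(\bar f)=0$. So (\ref{id}) also holds for $\bar f$, with $\sD=0$ and with the last term replaced by $-\delta k\int q^2\sR/2$.

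Differentiation shows that $\p_s\Gamma(s,p)=\Gamma_1(\varphi^{-1}(s),p)$. By Taylor's formula, the substitution $s=\varphi(e)$ and Lemma \ref{coer}(iii),
$$
\int\big[\Gamma(f,p)-\Gamma(\bar f,p)\big]=\int\Gamma_1(\bar H,p)\,\delta f+\sJ,\qquad|\sJ|\leq C\sB.
$$
We insert (\ref{res}) in the linear term. Up to a function of $t$, $\p_tU=\dot{\bar k}q^2/2-V[\sR]$, because $\int\sL^*\bar f\,\dif p=0$. Also $\int\delta f=0$ and $\int V[\sR]\,\delta f=\int V[\delta f]\,\sR$. Finally $\int\eta\,p\bar f=0$. Subtracting the two versions of (\ref{id}), we arrive at
\begin{equation}\label{dH}
\dot\sH=-\sigma\sD+\cI+\delta\dot k\int\frac{q^2}2\delta f+\sJ-\frac1\eps\int\eta\,p\,\delta f,\qquad\cI:=\int\frac\sR{w(\bar H)}\,\delta f+\int\delta U\,\sR.
\end{equation}

{\it Step 3: the corrector.} The term $\cI$ is linear in the error, and has to be removed. By Lemmas \ref{avg} and \ref{poi}, there is $\chi\in\cK$ with $\{\chi,\bar H\}=\sR/w(\bar H)$. The same function satisfies
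$$
\{\bar f,\chi\}=w(\bar H)\{\chi,\bar H\}=\sR.
$$
Hence $\int\bar f\{\chi,\delta U\}=\int\delta U\{\bar f,\chi\}=\int\delta U\,\sR$. Since $\int\bar f\{\chi,\bar H\}=0$, we get
$$
\int f\{\chi,\bar H+\delta U\}=\cI-\int\delta f\,\delta U'\,\p_p\chi.
$$
Moreover $\int\sR\chi=\int\{\bar f,\chi^2/2\}=0$, so that $\frac\dif{\dif t}\int\chi\bar f=\int\bar f(\p_t+\sL)\chi$. The force in the equation for $f$ is $U'+\delta U'+\eta$. Therefore
\begin{equation}\label{dchi}
\eps\frac\dif{\dif t}\int\chi\,\delta f=\cI-\int\delta f\,\delta U'\,\p_p\chi-\int f\eta\,\p_p\chi+\eps\int\delta f\,(\p_t+\sL)\chi.
\end{equation}

{\it Step 4: conclusion.} For a large constant $\Lambda$, Lemma \ref{coer} and (\ref{slow}) give
$$
\sV:=\sH-\eps\int\chi\,\delta f+\Lambda(\Delta^2+\eps^2)\asymp\sB+\Delta^2+\eps^2.
$$
Subtracting (\ref{dchi}) from (\ref{dH}) cancels $\cI$. We have $\chi\in\cK$, and
\begin{equation}\label{dU}
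|\delta U'|\leq C(\Delta+\|\delta f\|_*)(1+|q|).
\end{equation}
So the remaining terms are bounded by a constant times
$$
\sB+(\Delta+\|\delta f\|_*+\eps)\|\delta f\|_*+\eps^{-1}\|\eta\|_\infty\big(\|\delta f\|_*+\eps\big).
$$
Using Lemma \ref{coer}(i) and (\ref{slow}) again, we conclude that
$$
\dot\sV+\sigma\sD\leq C\sV+C\eps^{-2}\|\eta\|_\infty^2.
$$
At time zero $\Delta=0$. Between $\bar f_0/2$ and $3\bar f_0/2$ we have $\Psi_0''\leq C(1+|y|^2)/\bar f_0$, so $\sB_0\leq C\alpha_\eps^2$. Gronwall's inequality finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

\begin{proof}[Proof of Theorem \ref{main1}]
Proposition \ref{stab} with $\eta=0$ gives the estimate for $f^\eps$. By {\bf (H$^{F,G}$)} and the Burkholder-Davis-Gundy inequality,
$$
\mE\sup_{t\leq T}|X_t^\eps-\bar X_t|^2\leq C\int_0^T\big(\mE|X_t^\eps-\bar X_t|^2+\|f_t^\eps-\bar f_t\|_*^2\big)\dif t\leq C(\eps^2+\alpha_\eps^2).
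$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main0}: uniqueness]
The argument above applies to every solution in the stated class on $[0,T]$. Taking $r^\eps=0$, we see that $(\bar X,\bar f)$ is the limit of $(X^\eps,f^\eps)$, and so it is unique. So is $u_t$, which is the decreasing rearrangement of $\bar f_t$. The solutions on different time intervals therefore fit together to a global one.
\end{proof}

\section{Functional limit theorem for the action}

In this section $\alpha_\eps=O(\eps)$, $f=f^\eps$ and $\eta=0$. By Proposition \ref{stab}, Lemma \ref{coer}(i) and (\ref{dU}),
\begin{equation}\label{small}
\|\delta f\|_*+\|(1+|y|)\delta f\|_2\leq C\eps,\qquad|\delta U'|\leq C\eps(1+|q|).
\end{equation}
We can write $\p_p\delta f=(\p_pf+pw(h))+p(w(\bar H)-w(h))$, and $|w(\bar H)-w(h)|\leq\|\beta\|_\infty|\delta f|$. Since $w$ is bounded, the estimate on $\sD$ gives
\begin{equation}\label{grad}
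\sigma\int_0^T\|\p_p\delta f\|_2^2\,\dif t\leq C\eps^2.
\end{equation}

\subsection{Weak fluctuation estimate}

It\^o's formula for $\cA_t(Y_t^\eps)$ contains the term $\eps^{-1}\delta U'\p_p\cA$, which is only known to be bounded. We avoid it by testing with functions of the density $f$ itself, which is conserved along the fast flow.

\begin{lemma}\label{weak}
Let $\phi\in C_c^\infty([0,\infty))$ and $0\leq s<t\leq T$. Let $(g_r)_{r\geq s}$ solve (\ref{linear}) with $b=\p_qH^\eps$ and $0\leq g_s\leq f_s$. Then
$$
\Big|\int g_t\,\phi(\cA_t)\dif y-\int g_s\,\phi(\cA_s)\dif y-\int_s^t\!\!\int g_r\,(\bar\sL_r\phi)(\cA_r)\dif y\,\dif r\Big|\leq C\eps,
$$
where $C$ does not depend on $g$.
\end{lemma}

\begin{proof}
By approximation in $L^1$, it suffices to treat $g_s\in C_c^\infty$ with $0\leq g_s\leq C$ and $\int g_s\leq2$. Then $g$ is bounded in $L^1\cap L^\infty$. From $\frac\dif{\dif r}\|g\|_2^2=-2\sigma\|\p_pg\|_2^2+\gamma\|g\|_2^2$ we get $\sigma\int_s^t\|\p_pg\|_2^2\dif r\leq C$.

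Choose $\Phi\in C_c^\infty([0,T]\times\mR)$ with $\Phi_r(u_r(a))=\phi(a)$, so that $\Phi_r(\bar f_r)=\phi(\cA_r)$. The functions $f$ and $g$ are transported by the same divergence-free field. Hence
\begin{align*}
\frac\dif{\dif r}\int g\,\Phi_r(f)\dif y={}&\int g\Big[\p_r\Phi(f)+\gamma f\Phi'(f)-\sigma\Phi''(f)|\p_pf|^2\Big]\dif y\\
&-2\sigma\int\Phi'(f)\,\p_pf\,\p_pg\,\dif y.
\end{align*}
We replace $f$ by $\bar f$ on both sides. Since $\p_p\bar f$ is bounded in $L^2\cap L^\infty$, the right-hand side changes by at most
$$
C\|\delta f\|_1+C\sigma\big(\|\delta f\|_2+\|\p_p\delta f\|_2\big)\big(1+\|\p_pg\|_2+\|\p_p\delta f\|_2\big).
$$
By (\ref{small}) and (\ref{grad}), the time integral of this expression is $O(\eps)$. The boundary terms at $r=s,t$ also change by $O(\eps)$. After an integration by parts, the new right-hand side is $\int g\,\mathsf j\,\dif y$, where
$$
\mathsf j=\p_r\Phi(\bar f)+\gamma\bar f\Phi'(\bar f)+\sigma\Phi''(\bar f)|\p_p\bar f|^2+2\sigma\Phi'(\bar f)\p_p^2\bar f=(\p_r+\sL)\phi(\cA)+\Phi'(\bar f)\sR.
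$$
This function is smooth with compact support, and $\<\mathsf j\>=(\bar\sL_r\phi)(\cA)$ by Lemma \ref{avg}. Let $\chi$ be the compactly supported solution of $\{\chi,\bar H\}=\mathsf j-\<\mathsf j\>$ given by Lemma \ref{poi}. Then
$$
\int g\,(\mathsf j-\<\mathsf j\>)\dif y=\eps\frac\dif{\dif r}\int g\chi\,\dif y+\int g\,\delta U'\p_p\chi\,\dif y-\eps\int g\,(\p_r+\sL)\chi\,\dif y.
$$
By (\ref{small}), the time integral of the right-hand side is $O(\eps)$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

\begin{proof}[Proof of Theorem \ref{main2}]
Put $\hat I_t^\eps=\cA_t(Y_t^\eps)$. By (\ref{small}), $H^\eps$ and $\bar H$ differ, up to a function of $t$, by at most $C\eps(1+\bar H)$. Comparing their sublevel sets gives $|I_t^\eps-\hat I_t^\eps|\leq C\eps(1+\hat I_t^\eps)$ for small $\eps$. So it suffices to prove the convergence of $\hat I^\eps$.

By It\^o's formula,
$$
\dif\hat I_t^\eps=\Big[(\p_t+\sL)\cA-\frac1\eps\delta U'\p_p\cA\Big](Y_t^\eps)\,\dif t+\sqrt{2\sigma}\,\p_p\cA(Y_t^\eps)\,\dif W_t^2.
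$$
The drift and the square of the diffusion coefficient are bounded by $C(1+\hat I_t^\eps)$, and $\mE\hat I_0^\eps\leq C$. Hence the laws of $\hat I^\eps$ are tight in $C([0,T])$.

Let $\Theta$ be a continuous functional on $C([0,s])$ with values in $[0,1]$. By the Markov property, the densities $g_r$ of the measures $\mE[\Theta(\hat I^\eps);Y_r^\eps\in\cdot\,]$, $r\geq s$, satisfy the hypotheses of Lemma \ref{weak}. Therefore
$$
\mE\Big[\Theta(\hat I^\eps)\Big(\phi(\hat I_t^\eps)-\phi(\hat I_s^\eps)-\int_s^t\bar\sL_r\phi(\hat I_r^\eps)\dif r\Big)\Big]=O(\eps).
$$
So every limit point solves the martingale problem for $\bar\sL_t$. Under $\bar f_t$ the function $\cA_t$ has density $u_t$, so by Theorem \ref{main1} the limit has marginals $u_t$. Finally, $D_t$ and $D_t'$ are Lipschitz uniformly in $t\leq T$. Thus (\ref{lim}) has a Lipschitz drift and a $1/2$-H\"older diffusion coefficient, and the Yamada-Watanabe theorem \cite{YW} gives uniqueness.
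\end{proof}

\section{Approximation by particles}

We use two standard facts. The first is the inequality of Dvoretzky, Kiefer and Wolfowitz in the form of \cite{Ma}: for $n$ independent samples of a law on $\mR$, the uniform distance between the empirical and the true distribution function exceeds $\lambda/\sqrt n$ with probability at most $2\e^{-2\lambda^2}$. The second is the entropy inequality
$$
\mE_\mP Z\leq{\rm Ent}(\mP|\mQ)+\log\mE_\mQ\e^Z.
$$
Put $\sd(\nu,\nu')=\|E[\nu]-E[\nu']\|_\infty$. This is at most the uniform distance between the distribution functions of the $q$-marginals.

\begin{proof}[Proof of Theorem \ref{main3}]
We take $N=2n$. If $N$ is odd, the remaining particle changes the empirical averages only by $O(1/N)$. Let $\mP$ be the law of (\ref{part}) on path space, which is exchangeable by uniqueness in law. Let $\mu_t^1$ and $\mu_t^2$ be the empirical measures of the first and of the last $n$ particles.

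{\it Step 1: the two halves are close.} The law $\mP$ is invariant under swapping $Y^i$ and $Y^{n+i}$. Hence $\mu_t^1-\mu_t^2$ has the law of $\frac1n\sum_{i\leq n}\theta_i(\delta_{Y_t^i}-\delta_{Y_t^{n+i}})$, with independent uniform signs $\theta_i$ that are independent of the particles. After ordering the positions, Doob's inequality gives $\mE\sup_q|\sum_{i\leq n}\theta_i1_{\{Q_t^i\leq q\}}|^2\leq4n$, and the same holds for the second half. Thus
\begin{equation}\label{half}
\mE_\mP\,\sd(\mu_t^1,\mu_t^2)^2\leq16/n.
\end{equation}

{\it Step 2: a reference law.} Let $E_r[\nu]$ be the convolution of $E[\nu]$ with a smooth even probability density supported in $[-r,r]$. Let $\mQ$ be the law of the system (\ref{part}) with $E[\mu_t^N]$ replaced by $E_r[\mu_t^1]$. The two drifts differ by a bounded term in the direction of the noise. By Girsanov's theorem,
$$
{\rm Ent}(\mP|\mQ)=\frac{\kappa^2}{4\sigma\eps^2}\sum_{i=1}^N\mE_\mP\int_0^T\big|E[\mu_t^N]-E_r[\mu_t^1]\big|^2(Q_t^i)\,\dif t.
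$$
As $r\to0$, $E_r[\mu_t^1]\to E[\mu_t^1]$ everywhere and boundedly. By (\ref{half}), for $r$ small enough (depending on $N$ and $\eps$),
\begin{equation}\label{ent}
{\rm Ent}(\mP|\mQ)\leq C\eps^{-2}.
\end{equation}

Let $g$ be the solution of (\ref{linear}) with $b=kq-\kappa E_r[\mu_t^1]$ and $g_0=f_0^\eps$. It is a functional of the first $n$ trajectories. Under $\mQ$, conditionally on these trajectories, $Y_t^{n+1},\dots,Y_t^N$ are independent with density $g_t$. The inequalities of Dvoretzky-Kiefer-Wolfowitz and of Hoeffding give
$$
\mE_\mQ\exp\big(n\,\sd(\mu_t^2,g_t)^2\big)\leq3,\qquad\mE_\mQ\exp\Big(\frac n4\Big|\int\phi\,\dif(\mu_t^2-g_t)\Big|^2\Big)\leq3.
$$
By the entropy inequality and (\ref{ent}),
\begin{equation}\label{conc}
\mE_\mP\,\sd(\mu_t^2,g_t)^2+\mE_\mP\Big|\int\phi\,\dif(\mu_t^2-g_t)\Big|^2\leq\frac C{N\eps^2}.
\end{equation}

{\it Step 3: stability.} For each realization of the first $n$ trajectories, $g$ solves the equation of Proposition \ref{stab}, with $F=G=0$ and
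$$
\eta_t=\kappa\big(E[g_t]-E_r[\mu_t^1]\big).
$$
By Lemma \ref{lin}, the spatial density of $g_t$ is bounded by a constant $C_\eps$ that depends neither on $r$ nor on the realization. Hence
$$
\|\eta_t\|_\infty\leq|\kappa|\big(C_\eps r+\sd(g_t,\mu_t^2)+\sd(\mu_t^2,\mu_t^1)\big).
$$
For small $r$, (\ref{half}) and (\ref{conc}) give $\mE_\mP\varrho^2\leq C/(N\eps^4)$. We also have
$$
\sup_{t\leq T}\|g_t-\bar f_t\|_1^2\leq C(\eps^2+\alpha_\eps^2+\varrho^2).
$$
This follows from Proposition \ref{stab} if $\varrho\leq1$, and is trivial otherwise. Taking expectations and using (\ref{conc}), we obtain the estimate of the theorem for $\mu_t^2$. By exchangeability it also holds for $\mu_t^1$, and hence for $\mu_t^N=(\mu_t^1+\mu_t^2)/2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AO} A. Aleksian and M. Ottobre: Averaging for multi-scale McKean-Vlasov equation. arXiv:2611.20224.

\bibitem{Ar} V. I. Arnold: Conditions for non-linear stability of stationary plane curvilinear flows of an ideal fluid. {\it Dokl. Akad. Nauk SSSR}, {\bf 162} (1965), 975--978.

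\bibitem{BZZ} J. Bedrossian, W. Zhao and R. Zi: Landau damping, collisionless limit, and stability threshold for the Vlasov-Poisson equation with nonlinear Fokker-Planck collisions. arXiv:2402.14082.

\bibitem{BS} Z. W. Bezemek and K. Spiliopoulos: Rate of homogenization for fully-coupled McKean-Vlasov SDEs. arXiv:2202.07753.

\bibitem{BT} J. Binney and S. Tremaine: Galactic Dynamics, second edition. Princeton University Press, 2008.

\bibitem{CR} E. Caglioti and F. Rousset: Quasi-stationary states for particle systems in the mean-field limit. {\it J. Stat. Phys.}, {\bf 129} (2007), 241--263.

\bibitem{DGP} M. G. Delgadino, R. S. Gvalani and G. A. Pavliotis: On the diffusive-mean field limit for weakly interacting diffusions exhibiting phase transitions. {\it Arch. Rational Mech. Anal.}, {\bf 241} (2021), 91--148.

\bibitem{DLPS} M. H. Duong, A. Lamacz, M. A. Peletier and U. Sharma: Variational approach to coarse-graining of generalized gradient flows. arXiv:1507.03207.

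\bibitem{FWe} M. Freidlin and M. Weber: Random perturbations of nonlinear oscillators. {\it Ann. Probab.}, {\bf 26} (1998), 925--967.

\bibitem{FW} M. I. Freidlin and A. D. Wentzell: Random perturbations of Hamiltonian systems. {\it Mem. Amer. Math. Soc.}, {\bf 109} (1994), no. 523.

\bibitem{GS} Th. Gallay and V. \v Sver\'ak: Vanishing viscosity limit for axisymmetric vortex rings. {\it Invent. Math.}, {\bf 237} (2024), 275--348.

\bibitem{HH} D. Han-Kwan and M. Hauray: Stability issues in the quasineutral limit of the one-dimensional Vlasov-Poisson equation. {\it Commun. Math. Phys.}, {\bf 334} (2015), 1101--1152.

\bibitem{HS} M. Hauray and S. Salem: Propagation of chaos for the Vlasov-Poisson-Fokker-Planck system in 1D. {\it Kinet. Relat. Models}, {\bf 12} (2019), 269--302.

\bibitem{HR} M. Herda and L. M. Rodrigues: Large-time behavior of solutions to Vlasov-Poisson-Fokker-Planck equations: from evanescent collisions to diffusive limit. arXiv:1706.05880.

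\bibitem{HMRW} D. D. Holm, J. E. Marsden, T. Ratiu and A. Weinstein: Nonlinear stability of fluid and plasma equilibria. {\it Phys. Rep.}, {\bf 123} (1985), 1--116.

\bibitem{HLLS} W. Hong, S. Li, W. Liu and X. Sun: Central limit type theorem and large deviations for multi-scale McKean-Vlasov SDEs. arXiv:2112.08203.

\bibitem{Kr} H. A. Kramers: Brownian motion in a field of force and the diffusion model of chemical reactions. {\it Physica}, {\bf 7} (1940), 284--304.

\bibitem{La} D. Lacker: On a strong form of propagation of chaos for McKean-Vlasov equations. {\it Electron. Commun. Probab.}, {\bf 23} (2018), no. 45.

\bibitem{LWX} Y. Li, F. Wu and L. Xie: Poisson equation on Wasserstein space and diffusion approximations for McKean-Vlasov equation. arXiv:2203.12796.

\bibitem{LX} Y. Li and L. Xie: Functional law of large numbers and central limit theorem for slow-fast McKean-Vlasov equations. arXiv preprint, July 2022.

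\bibitem{Ma} P. Massart: The tight constant in the Dvoretzky-Kiefer-Wolfowitz inequality. {\it Ann. Probab.}, {\bf 18} (1990), 1269--1283.

\bibitem{Mc} R. J. McCann: A convexity principle for interacting gases. {\it Adv. Math.}, {\bf 128} (1997), 153--179.

\bibitem{RSX} M. R\"ockner, X. Sun and Y. Xie: Strong convergence order for slow-fast McKean-Vlasov stochastic differential equations. {\it Ann. Inst. H. Poincar\'e Probab. Statist.}, {\bf 57} (2021), 547--576.

\bibitem{YW} T. Yamada and S. Watanabe: On the uniqueness of solutions of stochastic differential equations. {\it J. Math. Kyoto Univ.}, {\bf 11} (1971), 155--167.

\end{thebibliography}
\end{document}
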